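\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\mathbf k}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
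\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title{Calculating the parameterized differential Galois group of an arbitrary linear differential equation, with applications to hypertranscendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that calculates the parameterized differential Galois group of any linear differential system with rational function coefficients, of any size and with any number of parameters. It rests on an a priori bound for the order of the equations defining the group. For a system of size $n$ with $d+1$ poles, counted with multiplicity, the bound is polynomial in $d$. For one parameter and $n\ge3$, the largest order that occurs is asymptotic to $d^{n-1}$. We also obtain two necessary and sufficient criteria of hypertranscendence, in which the Galois group is arbitrary.
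\end{abstract}

\tableofcontents

\section{Introduction}

A function of $x$ and of a parameter is hypertranscendental with respect to that parameter if there is no algebraic relation among its derivatives in the parameter. For solutions of linear differential equations in $x$, such relations are governed by the parameterized differential Galois group of Cassidy and Singer \cite{CS}; see also \cite{HS}. This group of matrices is defined by polynomial differential equations in the parameters. The direct problem asks for an algorithm that finds these equations.

Without parameters, the direct problem was solved by Hrushovski \cite{Hru}, whose algorithm was detailed and simplified by Feng \cite{Feng}. With parameters, equations of order two were treated by Dreyfus \cite{Dre} and Arreche \cite{Arr}. Minchenko, Ovchinnikov, and Singer computed the group when it has differential type zero \cite{MOS1} and when it is reductive \cite{MOS2}. For one parameter, Hardouin, Minchenko, and Ovchinnikov \cite{HMO} studied products $L_1L_2$ of two completely reducible operators. They computed the unipotent radical when the module $\underline{\Hom}(\mathcal L_1,\mathcal L_2)$ has no non-zero trivial submodule. They also gave a criterion of hypertranscendence for $L(y)=b$, where $L$ is irreducible and its Galois group is quasi-simple of dimension different from $\ord L$. Minchenko and Ovchinnikov \cite{MO} then solved the direct problem for equations of order three with one parameter. To our knowledge, it has remained open in every higher order.

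The approach of \cite{MOS1,MOS2} is to differentiate the system $s$ times with respect to the parameters and to apply Hrushovski's algorithm to the result. This yields the defining equations of order at most $s$. The difficulty is to know when to stop, because no function of the size of the system bounds the order that is needed \cite[Example~3.14]{HMO}.

In this paper, we show that the size and the number of poles together do bound it. If $\p Y=AY$ has size $n$ and $A\,dx$ has at most $d+1\ge3$ poles, counted with multiplicity, then, for one parameter, the group is defined by equations of order at most
\[
\frac{(d+1)^n-1}{d}+n^2(d+n-1),
\]
and there are systems that require order $(d-1)^{n-1}$. For $m$ parameters, we obtain a computable bound $C(n,m)\,d^{c(m)n}$ (Theorem~\ref{thm:main}). This solves the direct problem for all systems with rational function coefficients (Theorem~\ref{thm:alg}). We make no claim of practical efficiency, and we do not determine the best exponent of $d$ for $m\ge2$.

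For one parameter, the same method shows that a solution of a homogeneous equation is hypertranscendental exactly when the Lie algebra of the \emph{ordinary} Galois group of its minimal equation has a composition factor that is not isomonodromic (Theorem~\ref{thm:hom}). It also removes both hypotheses on the Galois group from the criterion of \cite{HMO} (Theorem~\ref{thm:inhom}).

The paper is organized as follows. Section~\ref{sec:prelim} recalls how a linear differential algebraic group is described by its jets. The bounds and the algorithm are in Section~\ref{sec:main}. Section~\ref{sec:crit} contains the criteria of hypertranscendence and an application to the Lommel equation with an arbitrary exponent.

\section{Preliminary notions}\label{sec:prelim}

We fix a differentially closed field $\kk$ of characteristic zero with commuting derivations $\Pi=\{\delta_1,\dots,\delta_m\}$, $m\ge1$, and field of constants $C$. When $m=1$, we omit the subscripts.

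\subsection{Differential algebra}

Let $\cD=\kk[\delta_1,\dots,\delta_m]$ be the ring of linear differential operators. We identify $\cD^N$ with the space of linear homogeneous differential polynomials in $y_1,\dots,y_N$. For a left submodule $I\subset\cD^N$, let $\ord I$ be the least $s\ge0$ such that $I$ is generated by elements of order at most $s$. For $W\subset\kk^N$, let $\Ann W$ be the submodule of elements vanishing on $W$. If $W$ is the zero set of a submodule $I$, then $\Ann W=I$ by the differential Nullstellensatz.

Let $\cO=\kk[[\eps_1,\dots,\eps_m]]$, with maximal ideal $\fm$, and let $\cO_s=\cO/\fm^{s+1}$. We use the Taylor homomorphism and the derivations
\[
\tau:\kk\to\cO,\quad a\mapsto\sum_\alpha\frac{\delta^\alpha(a)}{\alpha!}\eps^\alpha,
\qquad\qquad \nabla_i=\frac{\p}{\p\eps_i}-\delta_i,
\]
where $\delta_i$ acts on the coefficients. Then $\nabla_i\tau=0$. We write $\tau_s$ for $\tau$ modulo $\fm^{s+1}$, and we apply these maps to matrices entry by entry. The $\kk$-vector space structure on $\cO$ is always the usual one, not the one given by $\tau$.

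Let $\langle\delta^\alpha y_l,X\rangle$ be $\alpha!$ times the coefficient of $\eps^\alpha$ in the $l$-th entry of $X\in\cO^N$. This pairing identifies $\cD^N$ with the continuous dual of $\cO^N$, and
\begin{equation}\label{eq:pair}
\langle f,\tau(v)\rangle=f(v),\qquad
\langle\delta_if,X\rangle=\delta_i\langle f,X\rangle+\langle f,\nabla_iX\rangle .
\end{equation}
Hence the closed $\kk$-span of $\tau(W)$ is $(\Ann W)^\perp$, and it is stable under the $\nabla_i$. Since $\cO^N$ is linearly compact, continuous linear maps send its closed subspaces to closed subspaces.

\subsection{Linear differential algebraic groups and their jets}\label{sec:jets}

Let $V=\kk^n$, and let $G\subset\GL(V)$ be a linear differential algebraic group, that is, a subgroup defined by polynomial differential equations \cite{Cas}.

\begin{definition}
The \emph{order} $\ord G$ is the least $s$ such that $G$ is the zero set in $\GL_n(\kk)$ of differential polynomials of order at most $s$.
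\end{definition}

Let $G_s$ be the Zariski closure of $\tau_s(G)$ in $\GL_n(\cO_s)$, viewed as an algebraic group over $\kk$. Then $\ord G\le s$ if and only if $G=\tau_s^{-1}(G_s)$. The maps $G_{s+1}\to G_s$ are surjective with unipotent kernels. Set
\[
\fG=\varprojlim\Lie G_s\subset\Mat_n(\cO),\qquad
\fU=\varprojlim\Lie R_u(G_s),\qquad I_G=\fG^\perp\subset\cD^{n^2}.
\]
The space $I_G$ consists of the linear parts, at the identity, of the differential polynomials vanishing on $G$. It is therefore a submodule, and $\fG$ is stable under the $\nabla_i$. The zero set $\fg=\tau^{-1}(\fG)$ of $I_G$ is a Lie algebra over $C$, and $\fG$ is the closed span of $\tau(\fg)$.

\begin{lemma}\label{lem:ord}
We have $\ord G\le\ord I_G$.
\end{lemma}
\begin{proof}
Let $s=\ord I_G$ and $G'=\tau_s^{-1}(G_s)\supset G$. Since $G'_s=G_s$, the modules $I_{G'}\subset I_G$ have the same elements of order at most $s$, so they are equal. For every $t\ge s$, the groups $G_t\subset G'_t$ thus have the same Lie algebra and the same image $G_0$. The kernel of $G'_t\to G_0$ is unipotent, hence connected. Therefore $G_t=G'_t$ for all $t\ge s$, and $G=G'$.
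\end{proof}

Choosing Levi subgroups of the $G_s$ successively, we obtain a reductive group $H\subset\GL_n(\cO)$ that maps isomorphically onto a Levi subgroup of each $G_s$. With $\fh=\Lie H$, we have $\fG=\fh\oplus\fU$. We identify semisimple $G_0$-modules with $H$-modules. Inverse limits of finite-dimensional $H$-modules are products of simple modules, and continuous surjections between them split. We write
\[
\fU^0=\fG,\qquad\fU^1=\fU,\qquad\fU^{j+1}=\overline{[\fU,\fU^j]}\quad(j\ge1).
\]

Neither $\ord G$ nor $\ord I_G$ depends on the basis of $V$. In the proofs of the upper bounds, we take $G$ to be block upper triangular, with simple diagonal blocks $V_1,\dots,V_\nu$ of dimensions $n_1,\dots,n_\nu$. The elements of $\fG$ are then block upper triangular, and those of $\fU$ are strictly so modulo $\fm$. In particular,
\begin{equation}\label{eq:nu}
\fU^\nu\subset\fm\Mat_n(\cO).
\end{equation}

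\subsection{Parameterized differential modules}\label{sec:ppv}

Let $K$ be a $(\p,\Pi)$-field with $K^\p=\kk$, and let $A\in\Mat_n(K)$. Let $Y$ be a fundamental matrix of $\p Y=AY$ such that the $(\p,\Pi)$-field $F=K\langle Y\rangle$ has no new $\p$-constants. The automorphisms of $F/K$ act by $Y\mapsto Yg$ and form the \emph{parameterized differential Galois group} $G\subset\GL_n(\kk)$. We use the Galois correspondence of \cite{CS} freely.

The matrix $\tau_s(Y)$, acting on $\cO_s^n$, is a fundamental matrix of the \emph{prolonged system}
\begin{equation}\label{eq:prol}
\p Z=\tau_s(A)Z
\end{equation}
of size $n\dim_\kk\cO_s$ over $K$. Its Picard--Vessiot field is $F_s=K(\delta^\alpha Y:|\alpha|\le s)$. The group $G$ acts on $\tau_s(Y)$ through $\tau_s$, with fixed field $K$. Thus \emph{$G_s$ is the ordinary Galois group of \eqref{eq:prol}}, as used in \cite{MOS1,MOS2}.

Let $m=1$. A system $\p Y=AY$ is \emph{isomonodromic} if $\p B-\delta A=[A,B]$ has a solution $B\in\Mat_n(K)$. Equivalently, its first prolongation splits as an extension of the system by itself, or $G$ is conjugate to a subgroup of $\GL_n(C)$ \cite[Proposition~3.9]{CS}. We call a $G_0$-module isomonodromic if the corresponding $\p$-module is. The correspondence between $G$-modules and $\p$-modules commutes with prolongation \cite{Ovc}.

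\section{Calculating the parameterized differential Galois group of $\p Y=AY$}\label{sec:main}

Throughout this section, $K=\kk(x)$, with $\p=d/dx$ and $\delta_ix=0$. The polar divisor of $A\,dx$ is the least effective divisor on $\mathbb P^1$ that bounds the poles of all its entries. Our aim is to prove the following theorem.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $A\in\Mat_n(K)$ be such that the polar divisor of $A\,dx$ has degree at most $d+1$. Let $G$ be the parameterized differential Galois group of $\p Y=AY$.
\begin{enumerate}
\item If $m=1$, then $\displaystyle\ord G\le\frac{(d+1)^n-1}{d}+n^2(d+n-1)$.
\item For every $m$, we have $\ord G\le C(n,m)\,d^{c(m)n}$, where $C(n,m)$ and $c(m)$ are computable functions of their arguments.
\item For all $m\ge1$, $n\ge2$, and $d\ge2$, there is such an $A$ with $\ord G\ge(d-1)^{n-1}$.
\end{enumerate}
\end{theorem}

For $m=1$ and fixed $n\ge3$, the largest possible order is therefore $d^{n-1}+O(d^{n-2})$. For $n=2$, it grows linearly in $d$.

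In Section~\ref{sec:gen}, we bound the number of generators of $\fU$. This is the only property of Galois groups that the upper bounds use. The three parts of the theorem are proved in Sections~\ref{sec:one}--\ref{sec:lower}, and the algorithm is given in Section~\ref{sec:alg}.

\subsection{Generators of the unipotent radical}\label{sec:gen}

The composition factors of $\fG\subset\Mat_n(\cO)$ as an $H$-module all occur in $\End V$. So only finitely many simple modules occur in $\fU/\fU^2$.

\begin{definition}
Let $d\ge2$. The group $G$ is \emph{$d$-bounded} if every simple $H$-module $S$ has multiplicity at most $d\dim S$ in $\fU/\fU^2$.
\end{definition}

In this case, $\dim\fU/\fU^2\le dn^4$, and so every $\fU^j/\fU^{j+1}$ is finite-dimensional. As for pro-$p$ groups, we count generators by means of $H^1$. The estimate of $H^1$ below is a crude form of the index formula for connections on curves \cite{Del}.

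\begin{proposition}\label{prop:bounded}
The group $G$ of Theorem~\ref{thm:main} is $d$-bounded.
\end{proposition}
\begin{proof}
Let $S$ be a composition factor of $\End V$. An $H$-equivariant homomorphism $\varphi:R_u(G_s)\to S$ gives the cocycle $uh\mapsto\varphi(u)$ of $G_s$. This is a coboundary only if $\varphi=0$. It is therefore enough to show that $\dim H^1(G_s,S)\le d\dim S$ for all $s$.

Let $D$ be an effective divisor of degree $d+1$ that bounds the poles of $A\,dx$, and let $U$ be the complement of its support. Differentiating with respect to the parameters creates no new singular point. Hence \eqref{eq:prol} is a connection without poles on the affine curve $U$, and so is every object of the tensor category that it generates. Let $\mathcal S$ be the connection corresponding to $S$. By the Tannakian equivalence, $H^1(G_s,S)$ embeds into the space of extensions of the trivial connection by $\mathcal S$ on $U$, which is
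\[
H^1_{\rm dR}(U,\mathcal S)=\operatorname{coker}\big(\Gamma(U,\mathcal S)\to\Gamma(U,\Omega^1\otimes\mathcal S)\big).
\]

The connection $\mathcal S$ is a subquotient of the one given by $\ad A$ on the trivial bundle of rank $n^2$ over $\mathbb P^1$, whose poles are bounded by $D$. Taking the induced subquotient bundle, we extend $\mathcal S$ to a vector bundle $\mathcal E$ on $\mathbb P^1$ that the connection maps into $\Omega^1(D)\otimes\mathcal E$. Then $H^1_{\rm dR}(U,\mathcal S)$ is the direct limit over $r$ of the cokernels of
\[
\Gamma\big(\mathbb P^1,\mathcal E(rD)\big)\to\Gamma\big(\mathbb P^1,\Omega^1(D)\otimes\mathcal E(rD)\big).
\]
For large $r$, the dimension of the target exceeds that of the source by $(d-1)\dim S$, since $\deg\Omega^1(D)=d-1$. The kernel has dimension at most $\dim S$. So these cokernels, and their limit, have dimension at most $d\dim S$.
\end{proof}

\begin{remark}
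If $G$ has a Kolchin dense subgroup generated by $d$ elements, a cocycle of $G_s$ is determined by its values on them, so $G$ is $d$-bounded. Parts~1 and~2 of Theorem~\ref{thm:main} therefore also hold for the Kolchin closure of any group generated by $d\ge2$ matrices.
\end{remark}

\subsection{The case of one parameter}\label{sec:one}

Let $m=1$. We split the graded Lie algebra of $\fG$ into an ideal on which $\nabla$ is surjective and a finite-dimensional quotient. The ideal is a graded analogue of the strong identity component of Cassidy and Singer \cite{CS2}.

\subsubsection{The graded Lie algebra}

In this paragraph, $G$ is any linear differential algebraic group. Let
\[
\fL=\bigoplus_{j\ge0}\fL_j,\qquad\fL_j=\fU^j/\fU^{j+1},\qquad\fL_0=\fh.
\]
The Leibniz rule gives $\nabla\fU^{j+1}\subset\fU^j$. So $\nabla$ induces a derivation $\xi$ of $\fL$ of degree $-1$, which vanishes on $\fL_0$. It is $\kk$-linear because $\nabla(cX)=c\nabla X-\delta(c)X$. It commutes with conjugation by $\tau(G)$, whose image in $H$ is dense, so it is $H$-equivariant. Hence
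\[
\fh_0=\xi(\fL_1)
\]
is an $H$-stable ideal of $\fh$, and $\nabla\fU\subset\fh_0+\fU$.

Let $\rho:G_0\to\GL(S)$ be a representation, written in a basis of $S$. Applying $\tau$ to the coefficients of $\rho$ gives an action of $\varprojlim G_s$ on $\widehat S=S\otimes\cO$, in which $\tau(g)$ acts by $\tau(\rho(g))$. Its differential $\widehat\rho$ commutes with $\nabla$. The quotient $\widehat S/\eps^2\widehat S$ is the first prolongation of $S$.

\begin{lemma}\label{lem:const}
If $S$ is semisimple, the following are equivalent:
\begin{enumerate}
\item[(a)] $\fh_0$ annihilates $S$;
\item[(b)] $\fU$ annihilates $\widehat S$;
\item[(c)] the sequence $0\to S\to\widehat S/\eps^2\widehat S\to S\to0$ of $G$-modules splits.
\end{enumerate}
If $G$ is a Galois group, these conditions say that $S$ is isomonodromic.
\end{lemma}
\begin{proof}
Assume (a). The $H$-module $\widehat S$ is a product of copies of $S$, so $\widehat\rho(\fh_0)=0$. Since $S$ is semisimple, $\widehat\rho(\fU)\equiv0$ modulo $\eps$. Suppose that $\widehat\rho(\fU)\equiv0$ modulo $\eps^s$, with $s\ge1$, and write $\widehat\rho(X)=\eps^sZ$ for $X\in\fU$. Since $\nabla X\in\fh_0+\fU$,
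\[
0\equiv\widehat\rho(\nabla X)=\nabla(\eps^sZ)\equiv s\eps^{s-1}Z\pmod{\eps^s}.
\]
So $Z\equiv0$ modulo $\eps$, and (b) follows by induction. If (b) holds, then $G$ acts on $\widehat S/\eps^2\widehat S$ through the reductive group $H$, which gives (c). If (c) holds, then $\widehat\rho(\fU)\equiv0$ modulo $\eps^2$. Hence $\widehat\rho(\nabla\fU)\equiv0$ modulo $\eps$, which is (a).
\end{proof}

\begin{lemma}\label{lem:div}
The graded $H$-submodule $\fJ=\bigcap_{s\ge0}\xi^s(\fL)$ is an ideal of $\fL$. It contains every simple $H$-submodule of $\fL$ that is not annihilated by $\fh_0$.
\end{lemma}
\begin{proof}
For $y\in\fL$ and $z\in\fL_j$, the Leibniz rule gives
\[
[\xi^ry,z]=\sum_{i=0}^{j}(-1)^i\binom ri\xi^{r-i}[y,\xi^iz]\in\xi^{r-j}(\fL)\qquad(r\ge j).
\]
Therefore $\fJ$ is an ideal.

Let $T$ be a maximal torus of $H$, with Lie algebra $\mathfrak t$. Let $S\subset\fL$ be a simple submodule not annihilated by $\fh_0$. Since $\fh$ is reductive, the ideal $\fh_0$ is generated by $\fh_0\cap\mathfrak t$. So there are $h\in\fh_0\cap\mathfrak t$ and a weight $\chi$ of $S$ with $c=d\chi(h)\ne0$. The surjection $\xi:\fL_1\to\fh_0$ is $T$-equivariant, so $h=\xi(v)$ for some $T$-invariant $v\in\fL_1$. On the weight space $\fL^\chi$, the operator $P=c^{-1}\ad v$ satisfies $[\xi,P]=1$. As $\xi$ is locally nilpotent,
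\[
\sum_{i\ge0}\frac{(-1)^i}{(i+1)!}P^{i+1}\xi^i
\]
is a well-defined right inverse of $\xi$ on $\fL^\chi$. Thus $\fL^\chi\subset\fJ$. It follows that $S$ meets $\fJ$, and so $S\subset\fJ$.
\end{proof}

\subsubsection{The finite-dimensional part}

From now on, $G$ is $d$-bounded. Let $E\subset\fU$ be an $H$-submodule that maps isomorphically onto the space of elements of $\fL_1$ annihilated by $\fh_0$. Let $\mathfrak c\subset\fU$ be the Lie algebra over $\kk$ generated by $E$.

\begin{lemma}\label{lem:finite}
We have
\[
\dim\fL/\fJ\le\dim\fh+\dim\mathfrak c\le\frac{(d+1)^n-1}{d}+dn^2.
\]
\end{lemma}
\begin{proof}
The algebra $\bigoplus_{j\ge1}\fL_j$ is generated by $\fL_1$. By Lemma~\ref{lem:div}, it is generated modulo $\fJ$ by the image of $E$. That image lies in the graded algebra of $\mathfrak c$ for the filtration $\mathfrak c\cap\fU^j$. This proves the first inequality.

For a block upper triangular matrix $X$, write $X=X^0+X^+$, where $X^0$ is the block diagonal part. We first prove:
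\begin{quote}
$(*)$ For $X\in\fU$, the matrix $X^0$ commutes with the commutant $\widetilde B\subset\Mat_n(\cO)$ of $\{h^0:h\in\fh_0\}$.
\end{quote}
Let $B$ be the commutant of $\fh_0$ in $\End(V_1\oplus\dots\oplus V_\nu)=\Mat_n(\kk)$. It is a semisimple $G_0$-module annihilated by $\fh_0$. The module $\widehat B$ is identified with $\cO\,\tau(B)\subset\Mat_n(\cO)$, on which $X\in\fG$ acts by $\ad X^0$. It is annihilated by $\fh_0$, so $\widehat B\subset\widetilde B$. Moreover, $\widetilde B$ reduces into $B$ modulo $\eps$, and $\widetilde B\cap\eps\Mat_n(\cO)=\eps\widetilde B$. By Nakayama's lemma, $\widetilde B=\widehat B$. Now $(*)$ is Lemma~\ref{lem:const}(b) for $S=B$.

Let $V^{(i)}\subset V$ be the $i$-th term of the flag preserved by $G$. Choose $H$-equivariant $\kk$-linear sections of the surjections $V^{(i)}\otimes\cO\to V_i$. They give an $\cO$-basis of $V\otimes\cO$ in which $H$ is block diagonal with entries in $\kk$. The change of basis is block upper triangular, so it preserves $(*)$. We use this basis for the rest of the proof. In it, $\widetilde B=B\otimes\cO$.

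Let $X\in E$. It commutes with $\fh_0$, so $X^0,X^+\in B\otimes\cO$. By $(*)$, we have $X^0\in Z(B)\otimes\cO$, where $Z(B)$ is the center of $B$. Hence
\[
\mathfrak c\subset E^0+\mathcal A,
\]
where $E^0=\{X^0:X\in E\}$ and $\mathcal A$ is the $\kk$-span of the non-empty products of matrices $X^+$ with $X\in E$.

Since $\fh_0$ acts semisimply, $B$ is a semisimple algebra and $\dim Z(B)\le n$. The $H$-module $E^0$ is a quotient of $E$ whose simple constituents $S$ occur in $Z(B)$. By $d$-boundedness, $\dim E^0\le\sum_Sd(\dim S)^2\le dn^2$.

For $i<j$, the $(i,j)$ block defines an $H$-equivariant map $E\to\Hom(V_j,V_i)\otimes\cO$. By $d$-boundedness again,
\[
\dim\Hom_H\big(E,\Hom(V_j,V_i)\big)\le dn_in_j.
\]
So the entries of the $(i,j)$ blocks of all elements of $E$ lie in one $\kk$-subspace $\cO_{ij}\subset\cO$ of dimension at most $dn_in_j$. Therefore $\mathcal A$ is contained in the sum, over the chains $i_0<\dots<i_r$ with $r\ge1$, of the spaces
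\[
\Hom(V_{i_r},V_{i_0})\otimes\cO_{i_0i_1}\cdots\cO_{i_{r-1}i_r}.
\]
Such a space has dimension at most $d^rn_{i_0}^2\cdots n_{i_r}^2$. Since $\dim\fh\le\sum n_i^2$, we get
\[
\dim\fh+\dim\mathcal A\le\frac1d\Big(\prod_{i=1}^\nu(1+dn_i^2)-1\Big)\le\frac{(d+1)^n-1}{d}.
\]
The last step uses $1+de^2\le1+ed+\binom e2d^2\le(1+d)^e$, which holds for $d\ge2$ and $e\ge1$.
\end{proof}

\subsubsection{The bound}

Let $M=\cD^{n^2}/I_G$, the continuous dual of $\fG$. Let $M_s$ be the image in $M$ of the elements of order at most $s$, so that $\dim M_s=\dim G_s$. Multiplication by $\delta$ maps $M_s/M_{s-1}$ onto $M_{s+1}/M_s$. Hence the numbers $a_s=\dim M_s/M_{s-1}$, with $M_{-1}=0$, do not increase. Let $a\le n^2$ be their limit, which is the differential dimension of $G$.

Let $\Phi_j\subset M$ be the annihilator of $\fU^{j+1}$. By \eqref{eq:pair}, $\delta\Phi_j\subset\Phi_{j+1}$. Moreover, if $f\in\Phi_j$ induces the linear form $\bar f$ on $\fL_j$, then $\delta f$ induces $\bar f\circ\xi$ on $\fL_{j+1}$.

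\begin{lemma}\label{lem:rank}
For every $j$, we have $\dim\fJ_j\le a$.
\end{lemma}
\begin{proof}
Choose $f_1,\dots,f_t\in\Phi_j$ that induce a basis of the dual of $\fJ_j$. Consider a combination $\sum_{i\le s}\sum_lc_{il}\delta^if_l$ in which some $c_{sl}$ is non-zero. It induces the form $(\sum_lc_{sl}\bar f_l)\circ\xi^s$ on $\fL_{j+s}$. This form is non-zero because $\xi^s(\fL_{j+s})\supset\fJ_j$. So the $\delta^if_l$ are linearly independent over $\kk$. If all $f_l$ lie in $M_r$, then $\dim M_{r+s}\ge t(s+1)$ for all $s$, whence $t\le a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $s_0$ be the least index with $a_{s_0}=a$. For $s\ge s_0$, the coefficient vectors of $\delta^s$ in the elements of $I_G$ of order at most $s$ form a space that does not depend on $s$. By division, $\ord I_G\le s_0$. Also,
\[
\dim M_s\ge a(s+1)+s_0\qquad(s\ge s_0).
\]
On the other hand, $M_0\subset\Phi_{\nu-1}$ by \eqref{eq:nu}, so $M_s\subset\Phi_{s+\nu-1}$. Lemma~\ref{lem:rank} gives
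\[
\dim M_s\le\sum_{j=0}^{s+\nu-1}\dim\fL_j\le a(s+\nu)+\dim\fL/\fJ.
\]
Thus $s_0\le n^2(n-1)+\dim\fL/\fJ$. We conclude by Lemmas~\ref{lem:ord} and~\ref{lem:finite}.
\end{proof}

\subsection{The case of several parameters}\label{sec:several}

For arbitrary $m$, we show that $I_G$ is the annihilator of boundedly many families of products of powers of matrices. We present each family by equations of order one in auxiliary unknowns, and then eliminate these unknowns. We will use the following two results.

\emph{Shirshov's height theorem}, with a computable bound \cite{BK}. An associative algebra with $t$ generators that satisfies a polynomial identity of degree $e$ is spanned by products of at most $h_0(e,t)$ powers of words of length less than $e$ in the generators. Here $h_0$ is a computable function. By the Amitsur--Levitzki theorem, we may take $e=2N$ for any $C$-subalgebra of $\Mat_N(\kk)$.

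\emph{The theorems of Macaulay and Gotzmann} \cite{Got}, \cite[Chapter~4]{BH}. The Hilbert polynomial of a closed subscheme of $\mathbb P^r$ can be written as
\begin{equation}\label{eq:mac}
\sum_{i=0}^{r}\left[\binom{s+i}{i+1}-\binom{s+i-b_i}{i+1}\right]
\end{equation}
with integers $b_0\ge\dots\ge b_r\ge0$, and the saturated ideal of the subscheme is generated in degrees at most $b_0$.

\begin{lemma}\label{lem:few}
Suppose that $w_1,\dots,w_\ell\in\Mat_N(\kk)$ generate a semisimple unital $\kk$-algebra $R_0$. Then the closed unital $\kk$-subalgebra $R\subset\Mat_N(\cO)$ generated by the $\tau(w_j)$ is topologically generated by at most $(m+1)N^2$ of them.
\end{lemma}
\begin{proof}
The algebra $R$ is stable under the $\nabla_i$ and reduces to $R_0$ modulo $\fm$. It lies in $\cO\,\tau(R_0)$, which is a direct summand of $\Mat_N(\cO)$ with the same reduction. So the graded algebra of initial forms satisfies $R_0\subset\gr R\subset R_0\otimes\kk[\eps]$, and it is stable under the $\p/\p\eps_i$. Writing $R_0=\prod\Mat_{N_l}(\kk)$, we get $\gr R=\prod\Mat_{N_l}(P_l)$, where each $P_l\subset\kk[\eps]$ is a graded subalgebra stable under differentiation.

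A form of degree $e\ge1$ is a polynomial in its derivatives of order $e-1$, which are linear forms. Hence $\gr R$ is generated in degrees $0$ and $1$. Consequently, a closed subalgebra of $R$ with the same image as $R$ in $\Mat_N(\cO_1)$ is equal to $R$. That image has dimension at most $(m+1)N^2$, so at most that many of the $\tau(w_j)$ generate it.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $\Omega$ be a finite set of tuples $(w_1,\dots,w_h,v)$, with $w_i\in\Mat_N(\kk)$ and $v\in\kk^N$. Let $W$ be the set of all vectors $w_1^{e_1}\cdots w_h^{e_h}v$, where the tuple is in $\Omega$ and $e\in\mathbb N^h$. Then $\Ann W=I\cap\cD^N$ for some submodule $I\subset\cD^N\oplus\cD^L$ with $\ord I\le1$ and $L\le|\Omega|(hN^2)^h$.
\end{lemma}
\begin{proof}
The $C$-linear maps $C[T_1,\dots,T_h]\to\kk$ form a $\cD$-module under composition. For $\lambda\in\kk^h$ and $\alpha\in\mathbb N^h$, let $\varphi_{\lambda,\alpha}(f)=(\p^\alpha f/\p T^\alpha)(\lambda)$. These maps are linearly independent over $\kk$, because their $\kk$-linear extensions to $\kk[T]$ are. Put $p=h(N-1)$, and let $P_\lambda$ be the submodule generated by the $\varphi_{\lambda,\alpha}$ with $|\alpha|\le p$.

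Fix a tuple in $\Omega$. By the Jordan decompositions of the $w_i$, the $C$-linear map $T^e\mapsto w_1^{e_1}\cdots w_h^{e_h}v$ has the form
\[
f\mapsto\sum_\lambda\sum_{|\alpha|\le p}\varphi_{\lambda,\alpha}(f)\,v_{\lambda,\alpha},\qquad v_{\lambda,\alpha}\in\kk^N,
\]
where $\lambda$ runs through at most $N^h$ tuples of eigenvalues. So $\Ann W$ is the kernel of a homomorphism $\cD^N\to\bigoplus_\Omega\bigoplus_\lambda P_\lambda$ that sends each basis vector to a $\kk$-linear combination of the generators. There are $L\le|\Omega|(hN^2)^h$ generators. We will show that the relations among the generators of $P_\lambda$ are generated by those of order at most one. We can then take for $I$ the module generated by these relations and by the differences between the basis vectors of $\cD^N$ and their images.

Identify $\varphi_{\lambda,\alpha}$ with the monomial $z^\alpha\in\kk[z_1,\dots,z_h]$. By the chain rule, $\delta_i$ acts by
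\begin{equation}\label{eq:chain}
f\mapsto f^{\delta_i}+l_if,\qquad l_i=\sum_j\delta_i(\lambda_j)z_j,
\end{equation}
where $f^{\delta_i}$ is obtained by differentiating the coefficients. Renumber the derivations so that $l_1,\dots,l_r$ is a basis of the span of the $l_i$. For $i>r$, write $l_i=\sum_{j\le r}c_{ij}l_j$ and set $D_i=\delta_i-\sum_{j\le r}c_{ij}\delta_j$. These operators preserve the space $Q$ of polynomials of degree at most $p$. Complete $l_1,\dots,l_r$ to a basis of the linear forms, and let $\mathcal B$ be the set of monomials of degree at most $p$ in the added forms. For $\beta\in\mathbb N^r$ and $b\in\mathcal B$, the element $\delta^\beta b$ has leading form $l^\beta b$. So these elements are linearly independent in $P_\lambda$.

Let $P'$ be the quotient of $\cD\otimes_\kk Q$ by the relations of order at most one that hold in $P_\lambda$. It suffices to show that the $\delta^\beta b$ span $P'$. Their span is stable under $\delta_1,\dots,\delta_r$. It contains $Q$ by induction on the degree, since \eqref{eq:chain} holds in $P'$ when $\deg f<p$. Also, $D_iQ\subset Q$ in $P'$. Finally, $\cD$ is spanned over $\kk$ by the ordered products $\delta^\beta D^\gamma$. So the $\delta^\beta b$ span $\cD Q=P'$.
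\end{proof}

The next proof adapts Dub\'e's idea \cite{Dub} of comparing the Hilbert polynomials of an ideal and of its complement.

\begin{lemma}\label{lem:elim}
There is a computable function $c(m)$ such that, for every submodule $I\subset\cD^N\oplus\cD^L$ with $\ord I\le1$, we have $\ord(I\cap\cD^N)\le(2q)^{c(m)}$, where $q=N+L$.
\end{lemma}
\begin{proof}
Let $\widetilde\cD$ be the graded ring generated over $\kk$ by the commuting elements $\delta_1,\dots,\delta_m$ and a central element $z$, all of degree one, with $\delta_ic=c\delta_i+\delta_i(c)z$ for $c\in\kk$. Let $f_1,\dots,f_r$ be the homogenizations in degree one of a basis of the elements of $I$ of order at most one. Then $r\le q(m+1)$. Let $\widetilde I\subset\widetilde\cD^q$ be the submodule that they generate. Setting $z=1$ maps $\widetilde I\cap\widetilde\cD^N$ onto $I\cap\cD^N$.

Order the monomials $\delta^\alpha z^be_l$ first by $l$, with the basis vectors of $\cD^N$ smallest, then by degree, then by $|\alpha|$, then lexicographically. Leading monomials multiply as in the commutative polynomial ring $S$ in $m+1$ variables over $\kk$. So the leading monomials of $\widetilde I$ span a module $\bigoplus_lJ_le_l$, where the $J_l\subset S$ are monomial ideals. By division, it suffices to bound the degrees of the minimal generators of the $J_l$.

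Filter $\widetilde I$ by the submodules generated by $f_1,\dots,f_i$. Each successive quotient is cyclic and generated in degree one. Taking leading monomials again, its Hilbert function is that of some $S/J'_i$, shifted by one, with $J'_i$ a monomial ideal. For a monomial ideal $J\subset S$, let $P_J$ be the polynomial equal to $\sum_{t\le s}\dim(S/J)_t$ for large $s$. We obtain
\begin{equation}\label{eq:hilb}
\sum_{l=1}^qP_{J_l}(s)+\sum_{i=1}^rP_{J'_i}(s-1)=q\binom{s+m+1}{m+1}.
\end{equation}
Now $P_J$ is the Hilbert polynomial of the subscheme of $\mathbb P^{m+1}$ defined by the saturated ideal $JS[z']$, where $z'$ is a new variable. Write it in the form \eqref{eq:mac}. Then $J$ is generated in degrees at most $b_0$.

The coefficient of $s^i$ in $P_J(s)$, or in $P_J(s-1)$, is $b_i/i!$ plus a polynomial in $b_{i+1},\dots,b_{m+1}$ that depends only on $m$, $i$, and the shift. All the $b_i$ are non-negative, and the left-hand side of \eqref{eq:hilb} has at most $q(m+2)$ terms. Comparing the coefficients of $s^{m+1},s^m,\dots,s^0$ in turn, we bound the $b_i$ of all the terms by polynomials in $q$ that can be computed from $m$. This gives $c(m)$.
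\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
By Proposition~\ref{prop:bounded}, $\ell=\dim\fG/\fU^2\le n^2+dn^4$. If $\ell=0$, then $\fG=0$ and $\ord I_G=0$, so assume $\ell\ge1$. Since $\tau(\fg)$ spans a dense subspace of $\fG$, there are $X_1,\dots,X_\ell\in\fg$ such that the $\tau(X_j)$ give a basis of $\fG/\fU^2$. The closed Lie algebra that they generate contains elements spanning $\fU/\fU^2$. As $\fU$ is pronilpotent, it contains $\fU$, and so it is $\fG$.

Let $\mathfrak p\subset\Mat_n(\kk)$ be the coordinate subspace of block upper triangular matrices, let $N=\dim\mathfrak p\le n^2$, and let $u_j=\ad X_j\in\End\mathfrak p$. Filter $\mathfrak p$ in $\nu$ steps by the distance of a block from the diagonal. For an operator $u$ preserving this filtration, let $\pi(u)$ be the induced operator on $\gr\mathfrak p$. The $G_0$-module $\gr\mathfrak p$ is semisimple, and the $X_j$ span $\Lie G_0$ modulo $\Lie R_u(G_0)$. So the $\pi(u_j)$ generate a semisimple $\kk$-algebra.

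Let $R\subset\End\mathfrak p\otimes\cO$ be the closed unital algebra generated by all the $\tau(u_j)$. By Lemma~\ref{lem:few}, after renumbering, there is $t\le(m+1)N^2$ such that the closed unital subalgebra $R_1$ generated by $\tau(u_1),\dots,\tau(u_t)$ satisfies $\pi(R_1)=\pi(R)$. So each $\tau(u_j)$ is congruent to an element of $R_1$ modulo the ideal $R\cap\ker\pi$, whose $\nu$-th power is zero. Expanding products, we see that $R$ is the closed span of the sets
\[
R_1\tau(u_{j_1})R_1\cdots\tau(u_{j_i})R_1,\qquad0\le i<\nu.
\]
Since $\fG$ is the closed span of the $R\,\tau(X_j)$, the module $I_G$ is the annihilator of the elements
\begin{equation}\label{eq:words}
c_0u_{j_1}c_1\cdots u_{j_i}c_iX_j\in\fg,\qquad0\le i<n,
\end{equation}
where $c_0,\dots,c_i$ run through the unital $C$-algebra generated by $u_1,\dots,u_t$.

We apply Shirshov's theorem to this algebra, with $h_0=h_0(2N,t)$. The elements \eqref{eq:words} lie in the $C$-span of a set $W$ as in Lemma~\ref{lem:powers}, with $h=n(h_0+1)$. In each tuple, $v$ is one of the $X_j$, at most $n-1$ of the $w_i$ are among $u_1,\dots,u_\ell$, and the others are words of length less than $2N$ in $u_1,\dots,u_t$. We can thus take $|\Omega|\le C_1\ell^n$, where $C_1$ and a bound for $h$ can be computed from $n$ and $m$. Since $W\subset\fg$, we have $I_G=\Ann W$.

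Lemmas~\ref{lem:powers} and~\ref{lem:elim} give $\ord I_G\le(C_2d^n)^{c(m)}$, with $C_2$ computable from $n$ and $m$. We conclude by Lemma~\ref{lem:ord}.
\end{proof}

\subsection{A lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Choose $t\in\kk$ with $\delta_1t=1$ and $\delta_it=0$ for $i>1$. Let $e_{ab}$ denote the matrix units, and set
\[
A=\frac1x\diag(c_1,\dots,c_n)+\sum_{i=1}^{n-1}\sum_{j=1}^{d-1}\frac{t_{ij}}{x-j}\,e_{i,i+1},
\qquad c_i=\frac{i(i-1)}{2n},\quad t_{ij}=t^{\,jd^i}.
\]
The poles of $A\,dx$ are simple and lie at $0,1,\dots,d-1,\infty$. Over $K'=K(u)$, where $u^n=x$, the matrix $Z=\diag(x^{-c_i})Y$ satisfies
\[
\p Z=\Big(\sum_{i,j}\omega_{ij}\,t_{ij}e_{i,i+1}\Big)Z,\qquad\omega_{ij}=\frac{u^i}{x-j}.
\]
Let $\fn$ be the Lie algebra over $C$ generated by the $t_{ij}e_{i,i+1}$. By the uniqueness of expansions in base $d$, it has the $C$-basis
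\[
t_{a,j_a}\cdots t_{b-1,j_{b-1}}e_{ab}\qquad(a<b,\ 1\le j_i\le d-1).
\]
It is closed under multiplication, so $1+\fn$ is a unipotent algebraic group over $C$.

Take $Z$ to be the power series solution with value $1$ at $x=d$. The coordinates of $Z-1$ in the above basis are iterated integrals of the $\omega_{ij}$, and they are annihilated by $\Pi$. They generate a Picard--Vessiot extension $F'$ of $C(u)$ whose group is a closed subgroup of $1+\fn$. The image of this group in the abelianization is the Galois group of the integrals $\int\omega_{ij}\,dx$. The forms $\omega_{ij}\,dx$ are linearly independent modulo exact forms, as their residues at the points $u^n=j$ show. By the Kolchin--Ostrowski theorem, that image is the whole abelianization. By nilpotency, the group of $F'/C(u)$ is $1+\fn$.

The powers of $t$ occurring in one entry of $Z$ have a non-zero Wronskian with respect to $\delta_1$. Hence $K'\langle Z\rangle=K'F'$. The $\p$-automorphisms of $K'F'/K'$ form the group $1+\fn\otimes_C\kk$, and those that commute with $\Pi$ form $1+\fn$. So $1+\fn$ is a subgroup of finite index in $G$.

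Write $\fn\cap\kk e_{1n}=We_{1n}$. Then $W\subset C[t]$ has dimension $(d-1)^{n-1}$ over $C$. Suppose that $s=\ord G<\dim W$. By the Wronskian criterion, $\tau_s(W)$ spans $\kk[\eps_1]/(\eps_1^{s+1})$ over $\kk$. Therefore $G_s$ contains $\tau_s(1+C[t]e_{1n})$, and $G$ contains $1+C[t]e_{1n}$. This group is divisible, so it lies in the finite index subgroup $1+\fn$. That is impossible, because $\fn$ is finite-dimensional over $C$.
\end{proof}

\subsection{A general algorithm}\label{sec:alg}

Let $k_0\subset\kk$ be an explicitly given subfield that is finitely generated over $\mathbb Q$ and stable under $\Pi$, such as $\mathbb Q(t_1,\dots,t_m)$ with $\delta_i=\p/\p t_i$. Hrushovski's algorithm \cite{Hru}, \cite[Algorithm~4.1]{Feng} computes the Galois group of any linear differential system over $\overline{k_0}(x)$. It does so with respect to a fundamental matrix given by its power series at an ordinary point. Conjugating by the value of that matrix, we may assume that this value is the identity.

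\begin{theorem}\label{thm:alg}
There is an algorithm that, given $A\in\Mat_n(k_0(x))$, returns a finite set of differential polynomials over $\overline{k_0}$ that define the parameterized differential Galois group of $\p Y=AY$ over $\kk(x)$.
\end{theorem}
\begin{proof}
Choose an ordinary point $x_0\in\mathbb Q$. Let $Y\in\GL_n(k_0[[x-x_0]])$ be the solution with $Y(x_0)=1$. The field $K\langle Y\rangle\subset\kk((x-x_0))$ has no new $\p$-constants. Proceed as follows.
\begin{enumerate}
\item Read off $d$ from the poles of $A\,dx$, and compute the bound $s$ of Theorem~\ref{thm:main}.
\item Compute polynomials $P_1,\dots,P_r$ defining the ordinary Galois group of $\p Z=\tau_s(A)Z$, with respect to the solution with $Z(x_0)=1$.
\item Return $P_1(\tau_s(y)),\dots,P_r(\tau_s(y))$, where $y$ is an $n\times n$ matrix of differential indeterminates.
\end{enumerate}
The solution in step 2 is $\tau_s(Y)$. Ordinary Galois groups commute with the extension of constants from $\overline{k_0}$ to $\kk$. By Section~\ref{sec:ppv}, the $P_i$ therefore define $G_s$. By Theorem~\ref{thm:main}, $G=\tau_s^{-1}(G_s)$.
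\end{proof}

\section{Criteria of hypertranscendence}\label{sec:crit}

In this section, $m=1$. An element $y$ is \emph{hypertranscendental} over a field if $y,\delta y,\delta^2y,\dots$ are algebraically independent over it, and \emph{$\delta$-algebraic} otherwise.

\subsection{Homogeneous equations}

By \cite{MOS1}, all solutions are $\delta$-algebraic over $\kk(x)$ when $G/R_u(G)$ is constant. That condition is not necessary, as $x^t$ shows. The exact condition is the following.

\begin{theorem}\label{thm:hom}
Let $K=\kk(x)$. Let $y\ne0$ be a solution of a linear differential equation over $K$ in a parameterized Picard--Vessiot extension, and let $L\in K[\p]$ be its minimal operator. Then $y$ is hypertranscendental over $K$ if and only if some composition factor of the adjoint module $\Lie\Gal(L)$ is not isomonodromic.
\end{theorem}
\begin{proof}
Let $F$ and $G$ be the parameterized Picard--Vessiot extension and the parameterized group of $L$, so that $G_0=\Gal(L)$. The elements of $F$ that are $\delta$-algebraic over $K$ form a subfield stable under $\p$, $\delta$, and $G$. By the minimality of $L$, the orbit of $y$ spans the solution space of $L$. So $y$ is $\delta$-algebraic if and only if all of $F$ is. Since $F_s/K$ has transcendence degree $\dim G_s$, this means that $a=0$ in the notation of Section~\ref{sec:one}. By Lemma~\ref{lem:const}, we must show that $a=0$ if and only if $\fh_0$ annihilates all the composition factors of $\Lie G_0$.

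Suppose that it does. Since $\fG\subset\cO\,\tau(\Lie G_0)$, the composition factors of $\fL_1$ occur in $\Lie G_0$. So $E$ maps onto $\fL_1$, and $\mathfrak c$ is dense in $\fU$. By Lemma~\ref{lem:finite}, $\fG$ is finite-dimensional, and $a=0$.

Conversely, let $S$ be a composition factor of $\Lie G_0$ not annihilated by $\fh_0$. By \eqref{eq:nu}, $\Lie G_0$ is a quotient of $\fG/\fU^\nu$, so $S$ occurs in $\fL$. Then $\fJ\ne0$ by Lemma~\ref{lem:div}, and $a\ge1$ by Lemma~\ref{lem:rank}.
\end{proof}

\subsection{Inhomogeneous equations}

Here $K$ is any $(\p,\delta)$-field with $K^\p=\kk$, as in \cite[Theorem~4.7]{HMO}. We will use \cite[Proposition~3.21]{HMO} in the following form: if $V$ is a simple $G$-module and the image of $G$ in $\GL(V)$ is not conjugate to constants, then the only $G$-stable differential algebraic subgroups of $V$ are $0$ and $V$.

\begin{theorem}\label{thm:inhom}
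Let $\p Y=AY$ be an irreducible system over $K$ that is not isomonodromic, and let $b\in K^n$. In a $(\p,\delta)$-field extension of $K$ with no new $\p$-constants, let $Y$ be a fundamental matrix, and let $z$ satisfy $\p z=Az+b$. Then the entries of $z$ and all their $\delta$-derivatives are algebraically independent over $F=K\langle Y\rangle$ if and only if there are no $y\in K^n$ and $K$-linear map $\varphi:\Mat_n(K)\to K^n$ such that
\begin{align}
\p\varphi(X)-A\varphi(X)&=\varphi(\p X-[A,X])\quad\text{for all }X\in\Mat_n(K),\label{eq:phi}\\
b&=\varphi(\delta A)+\p y-Ay.\label{eq:b}
\end{align}
If such $y$ and $\varphi$ exist, then $z\in F^n$.
\end{theorem}

These conditions form a linear differential system in $y$ and the coefficients of $\varphi$. For $K=\kk(x)$, testing them is a search for rational solutions.

\begin{proof}
The map $\sigma\mapsto Y^{-1}(\sigma z-z)$ identifies the parameterized Galois group of $F\langle z\rangle/F$ with a $G$-stable differential algebraic subgroup of $V$. This subgroup is $V$ or $0$. In the first case, $F\langle z\rangle/F$ has differential transcendence degree $n$, which is the stated independence. In the second, $z\in F^n$. It remains to show that $z\in F^n$ if and only if \eqref{eq:phi} and \eqref{eq:b} can be solved.

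The matrix $X=\delta Y\cdot Y^{-1}$ satisfies $\p X-[A,X]=\delta A$. So, for every $\varphi$ satisfying \eqref{eq:phi}, extended $F$-linearly, the vector $z_\varphi=\varphi(\delta Y\cdot Y^{-1})\in F^n$ satisfies
\[
\p z_\varphi=Az_\varphi+\varphi(\delta A).
\]
If \eqref{eq:b} holds, then $z\in z_\varphi+y+Y\kk^n\subset F^n$.

Conversely, suppose that $z\in F_s^n$ for some $s\ge1$. Then $c(g)=Y^{-1}(gz-z)$ is a cocycle of $G_s$ with values in $V$. As $G_0$ is reductive, $\fU=\fG\cap\eps\Mat_n(\cO)$. The restriction of $c$ to $R_u(G_s)$ gives a continuous $H$-equivariant map $\gamma:\fU/\fU^2\to V$.

For $i\ge1$, let $\fn_i$ be the space of coefficients of $\eps^i$ in the elements of $\fG\cap\eps^i\Mat_n(\cO)$. Applying $\nabla$ and taking brackets, we find
\[
\fn_1=\fh_0,\qquad[\fn_1,\fn_i]\subset\fn_{i+1}\subset\fn_i.
\]
The algebra $\mathfrak s=[\fh_0,\fh_0]$ is semisimple. By induction, $\mathfrak s\subset\fn_i$ for all $i$, and, for $i\ge2$, each element of $\mathfrak s$ is the coefficient of $\eps^i$ in an element of $\fU^2\cap\eps^i\Mat_n(\cO)$. So the composition factors of $(\fG\cap\eps^2\Mat_n(\cO))/\fU^2$ occur in $\fh_0/\mathfrak s$, and they are annihilated by $\fh_0$. By Lemma~\ref{lem:const}, $V$ is not annihilated by $\fh_0$. Therefore $\gamma$ vanishes on $\fG\cap\eps^2\Mat_n(\cO)$. In other words,
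\[
\gamma(\eps X_1+\eps^2X_2+\cdots)=\psi(X_1)
\]
for a $G_0$-equivariant map $\psi:\fh_0\to V$. By semisimplicity, $\psi$ extends to an equivariant map $\End V\to V$.

Set $\varphi(X)=Y\psi(Y^{-1}XY)$. For $X\in\Mat_n(K)$, this vector is $G_0$-invariant, so it lies in $K^n$. Differentiating gives \eqref{eq:phi}. For $g=g_0+\eps g_1+\cdots\in G_s$, we have $g(Y)=Yg_0$ and $g(\delta Y)=\delta Y\cdot g_0+Yg_1$. Hence
\begin{equation}\label{eq:coc}
g(z_\varphi)-z_\varphi=Y\psi(g_1g_0^{-1}).
\end{equation}
The cocycle of $z-z_\varphi$ thus vanishes on $R_u(G_s)$. It comes from the reductive group $G_0$, so it is a coboundary. Therefore, for some $v\in V$, the vector $y=z-z_\varphi-Yv$ is invariant. It lies in $K^n$ and satisfies \eqref{eq:b}.
\end{proof}

\begin{remark}
Every solution $\varphi$ of \eqref{eq:phi} comes from an equivariant map $\psi$ as above. By \eqref{eq:coc}, $\varphi(\delta A)$ has the form $\p y-Ay$ with $y\in K^n$ exactly when $\psi(\fh_0)=0$. This is automatic if $G_0$ is quasi-simple and $\dim G_0\ne n$. We then recover the condition of \cite[Theorem~4.7]{HMO}, that the inhomogeneous equation has no solution over $K$. If $V$ is the adjoint module of a quasi-simple group, the term $\varphi(\delta A)$ cannot be omitted.
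\end{remark}

\subsection{Application to the Lommel equation}

Let $\kk$ be a differential closure of $\mathbb C(\alpha)$, with $\delta=\p/\p\alpha$, and let $K=\kk(x)$. For $\mu\in\kk$, consider
\begin{equation}\label{eq:lommel}
L(y)=\p^2y+\frac1x\p y+\Big(1-\frac{\alpha^2}{x^2}\Big)y=x^{\mu-1}.
\end{equation}
The case $\mu\in\mathbb Z$ is \cite[Proposition~4.11]{HMO}. Non-integer exponents were one of the motivations of \cite{MO}. The case $\mu=\alpha$ is Struve's equation, up to a factor depending only on $\alpha$.

\begin{proposition}
In a $(\p,\delta)$-field extension of $K$ with no new $\p$-constants that contains $x^\mu$, let $y_1,y_2$ be a basis of solutions of $L(y)=0$, and let $y$ be a solution of \eqref{eq:lommel}. Then $y$, $\p y$, and all their $\delta$-derivatives are algebraically independent over $K\langle x^\mu,y_1,y_2\rangle$ if and only if neither $\mu+\alpha$ nor $\mu-\alpha$ is a positive odd integer.
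\end{proposition}
\begin{proof}
The function $w=x^{-\mu}y$ satisfies $L_\mu(w)=1/x$, where $L_\mu=x^{-\mu}Lx^\mu\in K[\p]$. The $\p$-modules of $L_\mu$ and $L$ differ by a twist of rank one, so $L_\mu$ is irreducible and they have the same module of endomorphisms. The parameterized group of $L$ is $\SL_2(\kk)$ \cite[Lemma~4.10]{HMO}. Hence this module of endomorphisms is not isomonodromic, and its simple factors have dimensions $1$ and $3$. It follows that $L_\mu$ is not isomonodromic and that $\varphi=0$ is the only solution of \eqref{eq:phi}.

By Theorem~\ref{thm:hom}, $x^\mu$ is $\delta$-algebraic over $K$, so adjoining it does not affect differential independence. By Theorem~\ref{thm:inhom}, the stated independence holds if and only if $L_\mu(w)=1/x$ has no solution in $K$.

A rational solution has no finite pole other than $0$, so it is a Laurent polynomial $\sum a_jx^j$. The equation reads
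\[
a_j+\big((\mu+j+2)^2-\alpha^2\big)a_{j+2}=\begin{cases}1,&j=-1,\\0,&j\ne-1.\end{cases}
\]
Solving downwards, we find that $a_{-1}=1$ and that $a_j=0$ unless $j$ is negative and odd. The sequence terminates exactly when $(\mu+j)^2=\alpha^2$ for some negative odd $j$.
\end{proof}

\end{document}
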